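\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=2.6cm]{geometry}
\usepackage{cite}
\usepackage{hyperref}

\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\Hor}{\operatorname{Hor}}
\newcommand{\cG}{\mathcal G}
\newcommand{\fg}{\mathfrak g}
\newcommand{\tfg}{\tilde{\mathfrak g}}
\newcommand{\fH}{\mathfrak H}
\newcommand{\tfH}{\tilde{\mathfrak H}}
\newcommand{\os}{\overline s}
\newcommand{\cl}[1]{\left\llbracket #1\right\rrbracket}
\newcommand{\ddt}{\left.\frac{d}{dt}\right|_{t=0}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]

\begin{document}

\title{A short proof of the gauge reduction theorem\\ for covariant field theories}
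\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\small

\noindent\emph{2020 Mathematics Subject Classification:} 70S05, 70S10 (Primary), 70S15, 53C05 (Secondary)

\noindent\emph{Key words:} covariant reduction, gauge symmetry, generalized principal connection, Lagrange--Poincar\'e equations, Lie group bundle

\begin{abstract}
Castrill\'on L\'opez and Rodr\'iguez Abella reduced the Euler--Lagrange equations of a first order field theory whose symmetries come from the action of a Lie group bundle. We give a short proof of their theorem. Its main step, the formula for the reduced variations, is obtained by differentiating one exact expression for the varied section. This expression has four summands, and their derivatives are the four terms of the formula. The proof also dispenses with an auxiliary connection that is assumed in the original statement and does not always exist.
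\end{abstract}

\normalsize

\section{Introduction}

A system with symmetries can be described on a quotient of its phase space, and this idea has guided Geometric Mechanics since \cite{Ar1966,MaWe1974}. In the Lagrangian picture \cite{MaSc1993,CeMaRa2001} one transfers Hamilton's principle to the quotient. The variations that arrive there are constrained, and the real task is to find the constraint. Once it is known, an integration by parts produces the Lagrange--Poincar\'e equations.

For covariant field theories with a Lie group of symmetries, this program was carried out in \cite{CaRaSh2000,CaRa2003,ElGaHoRa2011}; see also \cite{Ma2005} for a formulation on Lie algebroids and \cite{BeCa2020} for reduction by stages. Gauge symmetries require more, because the group varies from point to point. Castrill\'on L\'opez and Rodr\'iguez Abella \cite{CaRo2024} treated them by letting a Lie group bundle $\cG\to X$ act on the configuration bundle, with a Lagrangian that is invariant under an affine Lie group subbundle $H\subset J^1\cG$. Their main result \cite[Theorem 4.1]{CaRo2024} gives the reduced variational principle and the reduced field equations.

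Theirs is the only proof that we know in this generality. Most of it is the computation of the reduced variations \cite[\S4.2]{CaRo2024}, which takes three lemmas, two propositions and two corollaries. As in \cite{CeMaRa2001}, vertical and horizontal variations are treated separately. The horizontal case requires finding the horizontal part of the reduced variation and showing that the exterior derivative of the connection form vanishes on certain mixed pairs of vectors. A further computation with parallel transports then rewrites the result in terms of the connection on the adjoint bundle.

In this article we replace all of these steps by one factorization. Near a given point $x$, we write a variation of the field as
\[
s_t=h_t\,e^{t\eta}g,
\]
where $g$ and $\eta$ are local sections of $\cG$ and of its Lie algebra bundle. We choose $g$ so that $h_0$ is horizontal at $x$, and $\eta$ so that the initial velocity of $h_t$ is horizontal. The equivariance of the connection turns this into an exact expression for the reduced section of $s_t$, equation \eqref{eq:four} below. Each of its four summands can be differentiated straight from a definition. No separation into cases, structure equation or change of covariant derivative is needed.

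The devices behind this argument are classical. Computing in a gauge that is horizontal at one point is standard in gauge theory. Writing a curve as a horizontal curve times a curve in the group is standard in reduction theory (see \cite{CeMaRa2001} and \cite[\S2.2]{BeCa2020}), and it appears in the proof of \cite[Lemma 4.3]{CaRo2024}. Our contribution is to factor the whole variation at once and to work directly in the reduced affine bundle. The theorem, the reduced space and the final integration by parts are those of \cite{CaRo2024}.

The argument has two by-products. First, \cite[\S3.1]{CaRo2024} assumes an auxiliary linear connection with certain compatibility properties. Such a connection may fail to exist, and we do not need it. Second, some operators in the reduced equations depend, when taken one at a time, on a choice of representative of the reduced section. The proof shows that the equations themselves do not.

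Section \ref{sec:preliminaries} collects the definitions, and Section \ref{sec:geometry} describes the reduced space and its connections. We include the short verifications, so that no result of \cite{CaRo2024} is used. The theorem is stated and proved in Section \ref{sec:reduction}. Section \ref{sec:examples}, which is not part of the proof, illustrates the two by-products.

All manifolds and maps are smooth, and $\Gamma(F)$ denotes the space of sections of a bundle $F\to X$. We often omit pull-backs of bundles from the notation, and we write $e^\xi=\exp\xi$. For a family $f_t$ of maps we put $f=f_0$ and $\delta f=df_t/dt|_{t=0}$. Statements of \cite{CaRo2024} are numbered as in its arXiv version.

\section{Preliminaries}\label{sec:preliminaries}

The notions in this section are taken from \cite{CaRo2023}. An independent treatment is given in \cite{Fi2022}.

\subsection{Fibered actions}

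Let $\cG\to X$ be a locally trivial bundle of Lie groups, with Lie algebra bundle $\fg\to X$. We assume that $\cG$ acts fiberwise on the right on a fiber bundle $Y\to X$, freely and properly. Over a trivializing open set of $\cG$ this is a free and proper action of a Lie group. Hence $\Sigma=Y/\cG$ is a manifold, $\pi:Y\to\Sigma$ is a fiber bundle, and $p:\Sigma\to X$ is a surjective submersion. Moreover, two maps into $Y$ with the same projection to $\Sigma$ differ by a unique smooth map into $\cG$. We write $V\Sigma=\ker dp$.

The \emph{adjoint bundle} is the vector bundle $\tfg=(Y\times_X\fg)/\cG\to\Sigma$, whose elements satisfy $[yg,\xi]_\cG=[y,\Ad_g\xi]_\cG$.

\subsection{Generalized principal connections}

In the next definition, $f$ is any map into $Y$ and $g,k$ are any maps into $\cG$, all with the same domain and the same projection to $X$.

\begin{definition}
A \emph{Lie group bundle connection} is an Ehresmann connection on $\cG\to X$, written by right translation as a form $\nu\in\Omega^1(\cG,\fg)$, for which the unit section is horizontal and
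\begin{equation}\label{eq:nu}
(gk)^*\nu=g^*\nu+\Ad_g(k^*\nu).
\end{equation}
A \emph{generalized principal connection} associated to $\nu$ is a form $\omega\in\Omega^1(Y,\fg)$ that takes the value $\xi$ on the initial velocity of $t\mapsto ye^{t\xi}$ and satisfies
\begin{equation}\label{eq:omega}
(fg)^*\omega=\Ad_{g^{-1}}(f^*\omega+g^*\nu).
\end{equation}
\end{definition}

We fix such $\nu$ and $\omega$. For $y\in Y_x$, the first condition on $\omega$ gives an isomorphism
\begin{equation}\label{eq:split}
(d\pi,\omega):T_yY\to T_{\pi(y)}\Sigma\oplus\fg_x.
\end{equation}
Vectors in $\ker\omega$ are called \emph{horizontal}, and $\Hor_y:T_{\pi(y)}\Sigma\to\ker\omega_y$ denotes the horizontal lift. The \emph{curvature} is defined on horizontal vector fields by $\Omega(U_1,U_2)=-\omega([U_1,U_2])$. Equivalently, in any local frame of $\fg\to X$,
\begin{equation}\label{eq:curvature}
\Omega={\rm d}\omega\quad\text{on pairs of horizontal vectors.}
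\end{equation}

Linearizing $\nu$ along the unit section gives a linear connection on $\fg$:
\begin{equation}\label{eq:nablag}
\nabla^\fg\eta=\ddt(e^{t\eta})^*\nu.
\end{equation}
Indeed, locally $\nu=dg\,g^{-1}+C(x,g)\,dx$ with $C(x,1)=0$, so the right-hand side is $d\eta+(\partial_gC(x,1)\eta)\,dx$. The same formula applies along curves in $X$. In particular, the parallel transport equation of $\nabla^\fg$ is the linearization of that of $\nu$.

\section{Geometry of the reduced space}\label{sec:geometry}

The map $j^1_xg\mapsto(g(x),(g^*\nu)_x)$ identifies $J^1\cG$ with $\cG\times_X(T^*X\otimes\fg)$. By \eqref{eq:nu}, the product becomes $(g,b)(k,b')=(gk,b+\Ad_gb')$.

\medskip
\noindent{\bf Assumption.} We are given a Lie group subbundle $H\subset J^1\cG$ that projects onto $\cG$ and is an affine subbundle of $J^1\cG\to\cG$. We write it as
\[
H=\{(g,\varphi(g)+b): g\in\cG_x,\ b\in\fH_x,\ x\in X\},
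\]
where $\fH\subset T^*X\otimes\fg$ is a vector subbundle and $\varphi:\cG\to T^*X\otimes\fg$ is a bundle map with $\varphi(1_x)=0$. We put $\varphi_*\xi=d\varphi(e^{t\xi})/dt|_{t=0}$.
\medskip

Since $\fH_x$ is the kernel of $H_x\to\cG_x$, it is a normal subgroup of $H_x$. This says that $\Ad_g\fH_x=\fH_x$ for all $g\in\cG_x$. Thus $\fH$ defines a vector subbundle $\tfH\subset T^*X\otimes\tfg$.

By \eqref{eq:split}, the map $j^1_xs\mapsto(j^1_x(\pi\circ s),s(x),(s^*\omega)_x)$ identifies $J^1Y$ with $J^1\Sigma\times_\Sigma\big(Y\times_X(T^*X\otimes\fg)\big)$. By \eqref{eq:omega}, the action $j^1_xs\cdot j^1_xg=j^1_x(sg)$ of $J^1\cG$ fixes the first factor and is given on the second by
\[
(y,a)\cdot(g,b)=\big(yg,\Ad_{g^{-1}}(a+b)\big).
\]
Taking $H$-orbits, we get
\begin{equation}\label{eq:quotient}
J^1Y/H\simeq J^1\Sigma\times_\Sigma E,\qquad E=\big(Y\times_X(T^*X\otimes\fg)\big)/H.
\end{equation}
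The space $E$ is denoted by $(T^*X\otimes\fg)_{\varphi,\fH}$ in \cite{CaRo2024}. Its elements $\cl{y,a}$ obey the rules
\begin{equation}\label{eq:rules}
\cl{yg,a}=\cl{y,\Ad_ga-\varphi(g)},\qquad \cl{y,a}=\cl{y,a'}\iff a-a'\in\fH.
\end{equation}
Hence each local section of $\pi$ identifies $E$ locally with $(T^*X\otimes\fg)/\fH$, and the transition maps are affine with linear part $\Ad_g$. So $E\to\Sigma$ is an affine bundle modelled on $(T^*X\otimes\tfg)/\tfH$. We denote classes in the latter quotient by $[\,\cdot\,]_{\tfH}$.

\subsection{Induced connections}\label{sec:connections}

A variation moves each point inside its fiber over $X$. For this reason, we only need to differentiate in $E$ and $J^1\Sigma$ along curves that lie in a single fiber $\Sigma_x$.

\emph{The adjoint bundle.} The parallel curves of $\nabla^{\tfg}$ are the curves $[c,\eta]_\cG$ with $c$ horizontal and $\eta$ parallel for $\nabla^\fg$. The choice of horizontal lift $c$ does not matter. By \eqref{eq:omega}, any other one is $ck$ with $k^*\nu=0$. Then \eqref{eq:nu} gives $(ke^{t\eta}k^{-1})^*\nu=\Ad_k(e^{t\eta})^*\nu$, so $\Ad_k$ commutes with $\nabla^\fg$ by \eqref{eq:nablag}.

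\emph{The bundle $E$.} Over $\Sigma_x$, the parallel curves of $\nabla$ are the curves $\cl{c,a}$ with $c$ horizontal and $a$ constant. Here two horizontal lifts differ by a constant element of $\cG_x$, so the choice of lift does not matter, by \eqref{eq:rules}.

These two definitions say that, \emph{at any instant when $\omega(\dot c)=0$},
\begin{equation}\label{eq:derivatives}
\frac{\nabla^{\tfg}}{dt}[c,\eta]_\cG=\Big[c,\frac{\nabla^\fg\eta}{dt}\Big]_\cG,\qquad
\frac{\nabla}{dt}\cl{c,a}=\big[[c,\dot a]_\cG\big]_{\tfH},
\end{equation}
where $c$ lies in $Y_x$ in the second formula. Indeed, this is clear if $c$ is horizontal throughout, and both sides depend only on the velocity of $(c,\eta)$ or $(c,a)$ at that instant.

\emph{The jet bundle.} Let $\nabla^\Sigma$ be a torsion-free linear connection on $\Sigma$ that is \emph{projectable}, meaning that $dp$ carries its covariant derivatives to those of a linear connection $\nabla^X$ on $X$. Then $\nabla^\Sigma$ preserves $V\Sigma$, and parallel transport along a curve in $\Sigma_x$ does not change the projection of a vector to $T_xX$. So it transports jets, regarded as linear maps $T_xX\to T\Sigma$ that are right inverse to $dp$. The covariant derivative of a curve $\rho_t$ of jets at $x$ is $U\mapsto\nabla^\Sigma(\rho_tU)/dt$.

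\begin{remark}\label{rem:comparison}
In \cite[Propositions 3.4 and 4.3]{CaRo2024}, the connections on $E$ and $J^1\Sigma$ are defined along all curves in $\Sigma$. There the entry $a$ is transported by an auxiliary connection $\nabla^\otimes$ on $T^*X\otimes\fg\to X$, and the argument $U$ of a jet by $\nabla^X$. Over a constant curve in $X$ both transports are the identity, so those connections restrict to the ones above.
\end{remark}

\section{Reduction of the variational principle}\label{sec:reduction}

\subsection{Variations and the reduced Lagrangian}

Let $X$ be compact, with volume form $v$, and let $L:J^1Y\to\mathbb R$ be a Lagrangian. A \emph{variation} of $s\in\Gamma(Y)$ is a family of sections $s_t$ with $s_0=s$. Every vector field along $s$ that is tangent to the fibers of $Y\to X$ is of the form $\delta s$: extend it to a compactly supported field tangent to those fibers, and take the flow. We use the classical fact that $\delta\int_XL(j^1s)\,v=0$ for all variations if and only if $s$ solves the Euler--Lagrange equations $\mathcal{EL}(L)(j^2s)=0$ (see, for example, \cite{Sa1989}).

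Suppose that $L$ is $H$-invariant. By \eqref{eq:quotient} it defines a \emph{reduced Lagrangian} $l:J^1\Sigma\times_\Sigma E\to\mathbb R$, with
\begin{equation}\label{eq:Ll}
L(j^1s)=l(j^1\sigma,\os),\qquad \sigma=\pi\circ s,\qquad \os=\cl{s,s^*\omega}.
\end{equation}
We call $\os$ the \emph{reduced section}. We denote by $\overline\nabla^{\tfg}$ and $\overline\nabla^\Sigma$ the pull-back connections on $\sigma^*\tfg$ and $\sigma^*V\Sigma$.

\subsection{Reduced variations}

For a variation $\os_t$ of $\os$, put $\delta^\nabla\os=\nabla\os_t/dt|_{t=0}$. Given $x\in X$ and a representative $(y,a)$ of $\os(x)$, for instance $(s(x),(s^*\omega)_x)$, we write $\tilde s(x)=[y,a]_\cG$ and define
\begin{equation}\label{eq:operators}
\begin{gathered}
\ad_{\tilde s}[y,\xi]_\cG=\big[y,[a,\xi]\big]_\cG,\qquad
\tilde\varphi_*[y,\xi]_\cG=[y,\varphi_*\xi]_\cG,\\
\tilde\Omega(Z_1,Z_2)=[y,\Omega(\Hor_yZ_1,\Hor_yZ_2)]_\cG,
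\end{gathered}
\end{equation}
for $\xi\in\fg_x$ and $Z_1,Z_2\in T_{\sigma(x)}\Sigma$. The same representative is used in all three operators.

\begin{proposition}\label{prop:variations}
Let $s_t$ be a variation of $s$, let $\sigma_t=\pi\circ s_t$ and $\os_t=\cl{s_t,s_t^*\omega}$, and put $\tilde\xi=[s,\omega(\delta s)]_\cG$. Then, at each $x\in X$ and for any representative $(y,a)$ of $\os(x)$,
\begin{equation}\label{eq:variations}
\delta^\nabla\os=\left[\overline\nabla^{\tfg}\tilde\xi-\ad_{\tilde s}\tilde\xi-\tilde\varphi_*\tilde\xi+\tilde\Omega(\delta\sigma,d\sigma)\right]_{\tfH}.
\end{equation}
\end{proposition}

\begin{proof}
Take a local section of $\pi$ through $y$ tangent to $\ker\omega_y$, and compose it with $\sigma$. This gives a section $h$ of $Y\to X$ near $x$ with
\[
\pi\circ h=\sigma,\qquad h(x)=y,\qquad (h^*\omega)_x=0.
\]
Write $s=hg$ and put $\eta=\Ad_g\omega(\delta s)$, so that $\tilde\xi=[h,\eta]_\cG$. Define a variation $h_t$ of $h$ by
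\[
s_t=h_t\,e^{t\eta}g.
\]
Applying \eqref{eq:omega} in the variable $t$ gives $\omega(\delta s)=\Ad_{g^{-1}}(\omega(\delta h)+\eta)$. Hence $\omega(\delta h)=0$ near $x$.

For local sections $f$ of $Y$, $k$ of $\cG$ and $b$ of $T^*X\otimes\fg$, equations \eqref{eq:omega} and \eqref{eq:rules} give
\[
\cl{fk,\ (fk)^*\omega+b}=\cl{f,\ f^*\omega+k^*\nu+\Ad_kb-\varphi(k)}.
\]
We use this rule twice, to remove first $g$ and then $e^{t\eta}$ from $s_t$. With $b=g^*\nu-\varphi(g)$, which does not depend on $t$, the result is
\begin{equation}\label{eq:four}
\begin{aligned}
\os_t&=\cl{h_te^{t\eta},\ (h_te^{t\eta})^*\omega+b}\\
&=\cl{h_t,\ h_t^*\omega+(e^{t\eta})^*\nu+\Ad_{e^{t\eta}}b-\varphi(e^{t\eta})}.
\end{aligned}
\end{equation}
For $t=0$ this says that $\os(x)=\cl{y,b_x}$, so $b_x-a\in\fH_x$. As $\fH$ is $\Ad$-invariant, at the point $x$ we may replace $b$ by $a$ in \eqref{eq:four}.

Since $\delta h$ is horizontal, \eqref{eq:derivatives} shows that $\delta^\nabla\os(x)$ is obtained by differentiating the four summands in \eqref{eq:four}. At the point $x$,
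\begin{align*}
\ddt h_t^*\omega&=\Omega(\delta h,dh), & \ddt(e^{t\eta})^*\nu&=\nabla^\fg\eta,\\
\ddt\Ad_{e^{t\eta}}a&=-[a,\eta], & \ddt\varphi(e^{t\eta})&=\varphi_*\eta.
\end{align*}
The last three equalities are the definitions of $\nabla^\fg$, of the Lie bracket and of $\varphi_*$. For the first, Cartan's formula in a local frame of $\fg$ gives ${\rm d}\omega(\delta h,dh)+{\rm d}(\omega(\delta h))$. Here $\omega(\delta h)$ vanishes near $x$, and \eqref{eq:curvature} applies because $\delta h(x)$ and $(dh)_x$ are horizontal.

Finally, $\delta h(x)$ and $(dh)_x$ project to $\delta\sigma(x)$ and $(d\sigma)_x$, so $[y,\Omega(\delta h,dh)]_\cG=\tilde\Omega(\delta\sigma,d\sigma)$. Also, $[y,\nabla^\fg\eta]_\cG=\overline\nabla^{\tfg}\tilde\xi$ at $x$, by \eqref{eq:derivatives} and the horizontality of $(dh)_x$. This proves \eqref{eq:variations}.
\end{proof}

By \eqref{eq:split}, every pair $(\delta\sigma,\tilde\xi)\in\Gamma(\sigma^*V\Sigma)\times\Gamma(\sigma^*\tfg)$ comes from exactly one $\delta s$.

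\begin{remark}\label{rem:independence}
Neither $\delta^\nabla\os$ nor $\overline\nabla^{\tfg}\tilde\xi$ involves the representative $(y,a)$. Taking $\delta\sigma=0$ in \eqref{eq:variations}, we see that the sum $\ad_{\tilde s}+\tilde\varphi_*$ is independent of the representative modulo $\tfH$. Taking $\tilde\xi=0$, we see the same for $\tilde\Omega(Z,d\sigma)$ with $Z\in V\Sigma$.
\end{remark}

\subsection{Reduced equations}

Over $\Sigma_x$, the connections of \S\ref{sec:connections} split the differential of $l$ at $(j^1_x\sigma,\os(x))$ into three \emph{partial derivatives},
\[
\frac{\delta l}{\delta\sigma}\in\Gamma(\sigma^*V^*\Sigma),\qquad
\frac{\delta l}{\delta j^1\sigma}\in\Gamma(TX\otimes\sigma^*V^*\Sigma),\qquad
\frac{\delta l}{\delta\os}\in\Gamma(\sigma^*\tfH^\circ).
\]
The first is the derivative of $l$ along parallel curves. The other two are its derivatives along the affine fibers of $J^1\Sigma$ and $E$. Here $\tfH^\circ\subset TX\otimes\tfg^*$ is the annihilator of $\tfH$, which is the dual of $(T^*X\otimes\tfg)/\tfH$.

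The \emph{divergences} $\dv^{\tfg}$ and $\dv^\Sigma$ are minus the formal adjoints of $\overline\nabla^{\tfg}$ and $\overline\nabla^\Sigma$ with respect to $v$. On $\tfH^\circ$, we let $\ad_{\os}^*$ be minus the dual of $\ad_{\tilde s}$, and $\tilde\varphi_*^\dagger$ the dual of $\tilde\varphi_*$. We write $\iota_{d\sigma}\tilde\Omega=\tilde\Omega(d\sigma,\cdot)$. By Remark \ref{rem:independence}, assertions (iii) and (iv) below depend on $\os$ alone, and not on the representatives used in \eqref{eq:operators}.

\begin{theorem}[Reduced field equations, {\cite[Theorem 4.1]{CaRo2024}}]\label{thm:main}
Let $X$ be a compact manifold with volume form $v$, and let a Lie group bundle $\cG\to X$ act fiberwise, freely and properly on the right on a fiber bundle $Y\to X$. Let $\omega$ be a generalized principal connection associated to a Lie group bundle connection $\nu$, and let $H=\varphi+\fH\subset J^1\cG$ and $\nabla^\Sigma$ be as in Section \ref{sec:geometry}. Let $L:J^1Y\to\mathbb R$ be $H$-invariant, with reduced Lagrangian $l$. For $s\in\Gamma(Y)$, with $\sigma=\pi\circ s$ and $\os=\cl{s,s^*\omega}$, the following are equivalent:
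\begin{enumerate}[(i)]
\item $\delta\int_XL(j^1s)\,v=0$ for every variation of $s$.
\item $\mathcal{EL}(L)(j^2s)=0$.
\item $\delta\int_Xl(j^1\sigma,\os)\,v=0$ for every variation of $\os$ of the form \eqref{eq:variations}, where $\delta\sigma\in\Gamma(\sigma^*V\Sigma)$ and $\tilde\xi\in\Gamma(\sigma^*\tfg)$ are arbitrary.
\item The following equations hold in $\sigma^*V^*\Sigma$ and $\sigma^*\tfg^*$, respectively:
\[
\left\{
\begin{array}{l}
\displaystyle\frac{\delta l}{\delta\sigma}-\dv^\Sigma\left(\frac{\delta l}{\delta j^1\sigma}\right)=\left\langle\frac{\delta l}{\delta\os},\iota_{d\sigma}\tilde\Omega\right\rangle,\\[4mm]
\displaystyle\left(\dv^{\tfg}-\ad_{\os}^*+\tilde\varphi_*^\dagger\right)\left(\frac{\delta l}{\delta\os}\right)=0.
\end{array}
\right.
\]
\end{enumerate}
\end{theorem}

\begin{proof}
The equivalence of (i) and (ii) is the classical fact recalled above. Let $\os_t$ be any variation of $\os$, with projection $\sigma_t$. Because $\nabla^\Sigma$ is torsion-free, the covariant derivative of $j^1\sigma_t$ at $t=0$ is $\overline\nabla^\Sigma\delta\sigma$. The chain rule then gives
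\begin{equation}\label{eq:chain}
\delta\int_Xl(j^1\sigma,\os)\,v=\int_X\left(\left\langle\frac{\delta l}{\delta\sigma},\delta\sigma\right\rangle+\left\langle\frac{\delta l}{\delta j^1\sigma},\overline\nabla^\Sigma\delta\sigma\right\rangle+\left\langle\frac{\delta l}{\delta\os},\delta^\nabla\os\right\rangle\right)v.
\end{equation}
This depends only on the pair $(\delta\sigma,\delta^\nabla\os)$. By Proposition \ref{prop:variations} and the sentence after its proof, the pairs allowed in (iii) are exactly those induced by variations of $s$. So (i) and (iii) are equivalent, by \eqref{eq:Ll}.

Now insert \eqref{eq:variations} into \eqref{eq:chain}. Passing to adjoints and using the skew-symmetry of $\tilde\Omega$, we obtain
\begin{align*}
\delta\int_Xl(j^1\sigma,\os)\,v={}&\int_X\left\langle\frac{\delta l}{\delta\sigma}-\dv^\Sigma\left(\frac{\delta l}{\delta j^1\sigma}\right)-\left\langle\frac{\delta l}{\delta\os},\iota_{d\sigma}\tilde\Omega\right\rangle,\delta\sigma\right\rangle v\\
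&-\int_X\left\langle\left(\dv^{\tfg}-\ad_{\os}^*+\tilde\varphi_*^\dagger\right)\left(\frac{\delta l}{\delta\os}\right),\tilde\xi\right\rangle v.
\end{align*}
This vanishes for all $\delta\sigma$ and $\tilde\xi$ if and only if (iv) holds.
\end{proof}

\begin{remark}
If $X$ is not compact, or has a boundary, the same proof applies to variations with compact support in the interior. If $\nabla^\Sigma$ has torsion $T$, the covariant derivative of $j^1\sigma_t$ is $\overline\nabla^\Sigma\delta\sigma+T(\delta\sigma,d\sigma)$. This adds $\langle\delta l/\delta j^1\sigma,T(\cdot,d\sigma)\rangle$ to the left-hand side of the first equation in (iv).
\end{remark}

\section{Examples}\label{sec:examples}

We close with two examples. They show that the operators \eqref{eq:operators} can depend on the representative, and that Theorem \ref{thm:main} covers cases in which the auxiliary connection of Remark \ref{rem:comparison} does not exist.

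\subsection{Symmetries of a background field}

Let $X$ be connected, let $Y=\cG=X\times\operatorname{SU}(2)$, and take $\nu=dg\,g^{-1}$ and $\omega=y^{-1}dy$. Given $B\in\Omega^1(X,\mathfrak{su}(2))$, let $H$ consist of the jets of gauge transformations that fix the potential $B$ at the base point. That is, $\fH=0$ and $\varphi(g)=\Ad_gB-B$. Then $\Sigma=X$, and we may use $\zeta=\Ad_y\xi$ as a coordinate for $[y,\xi]_\cG$ and $w=\Ad_y(a-B)$ as a coordinate for $\cl{y,a}$. In these coordinates,
\[
\ad_{\tilde s}\zeta=[w+\Ad_yB,\zeta],\qquad\tilde\varphi_*\zeta=-[\Ad_yB,\zeta].
\]
Each operator depends on $y$ wherever $B\neq0$, but their sum does not. Formula \eqref{eq:variations} reads $\delta w={\rm d}\zeta-[w,\zeta]$. This agrees with direct differentiation of $w=ds\,s^{-1}-\Ad_sB$, where $\zeta=\delta s\,s^{-1}$.

In \cite[\S3.1]{CaRo2024}, $\varphi$ is required to carry $\nu$-parallel curves to $\nabla^\otimes$-parallel curves. Here this would make $\Ad_gB-B$ parallel for every constant $g$. Suppose that $B$ vanishes at some point, but not identically. Then the same is true of $\Ad_gB-B$ for a suitable $g$, and no linear connection makes such a section parallel.

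\subsection{A curved Lie group bundle}

Let $Y=\cG$ be a vector bundle acting on itself by translations, and let $\omega=\nu$ be a linear connection with curvature $R\neq0$. Then $\Sigma=X$ and $\tfg\simeq\cG$. The form $\tilde\Omega$ computed at $y$ is $R(\cdot,\cdot)y$, so it depends on $y$. The role of the curvature of $\nu$ in the gauge behavior of field strengths is studied in \cite{Fi2022}. The dependence is harmless in Theorem \ref{thm:main}, where one argument of $\tilde\Omega$ always lies in $V\Sigma$.

\end{document}
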